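\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\shpr}{\diamond}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\fr}[1]{\langle #1\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Commuting Baxter Operators and\\ Shuffle Products of Young Diagrams}
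\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We extend the mixable shuffle product from words to $d$-dimensional Young diagrams, and use it to construct the free commutative algebra with $d$ commuting Baxter operators. The base ring, the generating algebra and the $d$ weights are arbitrary. The case $d=1$ is the main theorem of Guo and Keigher~\cite{GK}.

A Baxter operator of weight $\lambda$, named after the paper~\cite{Ba}, is a linear operator $P$ such that
\begin{equation}
P(x)P(y)=P\bigl(xP(y)+P(x)y+\lambda xy\bigr).
\label{eq:bax}
\end{equation}
Integration has weight $0$, and summation has weight $\pm1$. After the work of Rota~\cite{Ro} and Cartier~\cite{Ca} on free Baxter algebras on sets, Guo and Keigher showed that the free Baxter algebra on any commutative algebra $A$ is $\bigoplus_{k\geq0}A^{\ot(k+1)}$ with the mixable shuffle product. Its ring structure was studied by means of Lyndon words in~\cite{GX}. Free objects with one operator have since been found in other classes of algebras, for instance noncommutative algebras~\cite{EG} and Poisson algebras~\cite{Gu}.

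One aim of~\cite{GK} was an integral counterpart of differential algebra. Kolchin's theory~\cite{Ko} allows finitely many commuting derivations, so its counterpart calls for finitely many commuting Baxter operators, such as the partial integrations on functions of several variables. Such families appear in the algebraic theory of multiple integrals~\cite{RGG}, and they give rise to quadri-algebras~\cite{AL} and octo-algebras~\cite{Le}. To our knowledge the free objects have not been described for any $d\geq2$. The difficulty is that a product $P_1(x)P_2(y)$ cannot be simplified in general, while $P_1(x)P_2(P_1(y))$ can. This does not happen for the matching operators of~\cite{GGZ}, whose axioms simplify all mixed products, so that decorated words suffice.

Our construction is as follows. Put
\[
\sha_d(A)=\bigoplus_Y A^{\ot Y},
\]
where $Y$ runs through the nonempty Young diagrams in $\NN^d$, with one tensor factor for each cell. Two diagrams are multiplied by taking a mixable shuffle along each axis and filling out the resulting set of cells to a diagram with copies of $1$. The operator $P_i$ adds a layer of $1$'s in direction $i$. We prove three results.
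\begin{enumerate}
\item The subalgebra of $\sha_d(A)$ generated by $A$ under the product and the $P_i$ is the free algebra on $A$ with $d$ commuting Baxter operators. As a module it is a direct summand of $\sha_d(A)$ (Theorem~\ref{thm:main}).
\item This subalgebra is a direct sum of modules $A\ot\bar A^{\ot n}$ indexed by an explicit set of trees, where $\bar A$ is $A$ modulo scalars. In particular we obtain a basis of the free algebra on a set, and an algebraic equation for its generating function (Theorem~\ref{thm:basis} and Corollary~\ref{co:count}).
\item Every identity satisfied by the partial sums, or by the partial integrals, on all staircase regions follows from equation~(\ref{eq:bax}) and the commutation of the operators. Rectangular regions suffice for identities that do not involve $1$ (Section~\ref{sec:RC}). This extends Rota's theorem to all dimensions.
\end{enumerate}

Two earlier works are closest to ours. Diehl and Schmitz~\cite{DS} multiply rectangular matrices by quasi-shuffling the rows and the columns independently, in order to describe products of two-parameter iterated sums. Our product uses the same idea. Diagrams are needed in place of rectangles because the relation $P_1(1)P_2(1)=P_1P_2(1)$, which holds for sums over rectangles, is false in the free algebra. Foissy~\cite{Fo} proved the conjecture of Aguiar and Loday that the free quadri-algebra on one generator embeds in the algebra of permutations. That is an analogue of our first result for the four binary products derived from two operators of weight zero on an associative algebra over a field. The operators themselves are not part of that structure.

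Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:shuf} introduces the product of diagrams. Freeness is proved in Section~\ref{sec:free}, and the basis is obtained in Section~\ref{sec:basis}. Section~\ref{sec:RC} extends the constructions of Cartier and Rota. The last section treats the free algebra on the base ring.

\section{Definitions and basic properties}
\label{sec:def}

All rings and algebras are commutative and associative. They have an identity unless called nonunital, in which case an identity is neither required nor preserved by homomorphisms. Fix a ring $C$, an integer $d\geq1$ and elements $\lambda_1,\ldots,\lambda_d\in C$. Algebras and unmarked tensor products are over $C$. Put $I=\{1,\ldots,d\}$ and $\NN=\{0,1,2,\ldots\}$. We order $\NN^d$ componentwise and denote its unit vectors by $e_i$. For $m\in\NN^d$ write $|m|=\sum m_i$, $\lambda^m=\prod\lambda_i^{m_i}$ and $[0,m]=\{p\in\NN^d\mid p\leq m\}$.

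\begin{defn}
Let $J\subseteq I$. A {\bf $J$-Baxter algebra} is an algebra $R$ with pairwise commuting $C$-linear operators $P_j$, $j\in J$, such that $P_j$ satisfies equation~(\ref{eq:bax}) with $\lambda=\lambda_j$. For $J=I$ we speak of a {\bf $d$-Baxter algebra}. Homomorphisms are algebra homomorphisms that commute with the operators.
\end{defn}

In a $d$-Baxter algebra $R$ put
\[
x*_iy=xP_i(y)+P_i(x)y+\lambda_ixy,\qquad P_S=\prod_{i\in S}P_i\quad(S\subseteq I).
\]
The following facts are standard.

\begin{lemma}
\label{lem:double}
$(R,*_i)$ is a nonunital $(I\setminus\{i\})$-Baxter algebra, and $P_i:(R,*_i)\to R$ is a homomorphism of such algebras. Each $P_SR$ is closed under multiplication.
\end{lemma}

\begin{proof}
By equation~(\ref{eq:bax}), $P_i(x*_iy)=P_i(x)P_i(y)$. It follows on expanding that $(x*_iy)*_iz$ is symmetric in $x,y,z$, so $*_i$ is associative. Let $\mu$ be the multiplication of $R$ and let $s_i=\id\ot P_i+P_i\ot\id+\lambda_i$. Then $*_i=\mu s_i$, and equation~(\ref{eq:bax}) reads $\mu(P_j\ot P_j)=P_j\mu s_j$. Since the operators commute, $\mu s_i(P_j\ot P_j)=P_j\mu s_is_j$ and $\mu(P_S\ot P_S)=P_S\,\mu\prod_{j\in S}s_j$. These are the remaining assertions.
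\end{proof}

For an algebra $A$, let $F(A)$ be the {\bf free $d$-Baxter algebra on $A$}. Thus every algebra homomorphism from $A$ to a $d$-Baxter algebra extends uniquely to a $d$-Baxter homomorphism on $F(A)$. It exists as an algebra of formal expressions modulo the defining relations, and our task is to determine it. Giving $A$ the zero operators yields a retraction
\[
\vep_A:F(A)\to A
\]
which kills every $P_iF(A)$. Let $F_n(A)$ be the span of the expressions formed from elements of $A$ by products and at most $n$ applications of operators, and put $F_{-1}(A)=0$.

\section{Mixable shuffle products of diagrams}
\label{sec:shuf}

\subsection{Mixable shuffles of boxes}

We describe shuffles by pairs of injections, as Cartier~\cite{Ca} does for $d=1$. A map $[0,m]\to\NN^d$ is called {\bf increasing} if it is a product $\alpha_1\times\cdots\times\alpha_d$ of strictly increasing maps of the coordinates.

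\begin{defn}
Let $m,n\in\NN^d$. A {\bf mixable $(m,n)$-shuffle} is a triple $(k,\alpha,\beta)$, where $k\in\NN^d$ and $\alpha:[0,m]\to[0,k]$, $\beta:[0,n]\to[0,k]$ are increasing maps fixing $0$, such that for each $i$ the images of $\alpha_i$ and $\beta_i$ together cover $\{0,\ldots,k_i\}$. Its {\bf weight} is $\lambda^{m+n-k}$.
\end{defn}

\begin{lemma}
\label{lem:shuf}
\begin{enumerate}
\item A pair of increasing maps on $[0,m]$ and $[0,n]$ with the same value at $0$ can be written uniquely as $(\omega\alpha,\omega\beta)$, where $(k,\alpha,\beta)$ is a mixable $(m,n)$-shuffle and $\omega$ is increasing on $[0,k]$.
\item To give a mixable $(m,\tilde m)$-shuffle $(k,\alpha,\beta)$ and a point $c\in[0,k]$ is the same as to give points $n\in[0,m]$ and $\tilde n\in[0,\tilde m]$, a mixable $(n,\tilde n)$-shuffle and a mixable $(m-n,\tilde m-\tilde n)$-shuffle. The weight of the first shuffle is the product of the weights of the other two.
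\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, $\omega_i$ must enumerate the union of the two images in coordinate $i$. For part 2, define $n$ and $\tilde n$ by
\begin{equation}
\alpha_i(s)\leq c_i\iff s\leq n_i,\qquad \beta_i(s)\leq c_i\iff s\leq\tilde n_i.
\label{eq:cut}
\end{equation}
In each coordinate, the positions $1,\ldots,c_i$ carry the first of the two smaller shuffles and the positions $c_i+1,\ldots,k_i$ carry the second. The inverse operation is concatenation.
\end{proof}

\subsection{Mixable shuffles of tensors}

A {\bf diagram} is a finite set $Y\subset\NN^d$ such that $q\leq p\in Y$ implies $q\in Y$. The {\bf size} $m(Y)$ of a nonempty diagram is the least $m$ with $Y\subseteq[0,m]$. For an algebra $A$, let $A^{\ot Y}$ be the tensor product of copies of $A$ indexed by $Y$, with $A^{\ot\emptyset}=C$. Define
\[
\widetilde\sha_d(A)=\bigoplus_{m\in\NN^d}\ \bigoplus_{Y\subseteq[0,m]}A^{\ot Y},
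\qquad
\sha_d(A)=\bigoplus_{Y\neq\emptyset}A^{\ot Y},
\]
where $Y$ runs through diagrams. We call $m$ the {\bf frame} of a summand, and we regard $\sha_d(A)$ as the part of $\widetilde\sha_d(A)$ in which $Y\neq\emptyset$ and $m=m(Y)$.

It is convenient to describe tensors by {\bf families} $x=(a_v,p_v)_{v\in V}$, where $V$ is finite, the labels $a_v$ are in $A$, and the points $p_v$ are in $[0,m]$. Let $Y$ be the least diagram containing all the $p_v$. We denote by $\fr{x;m}$ the tensor in $A^{\ot Y}$, with frame $m$, whose factor at $p$ is $\prod_{p_v=p}a_v$. An empty product is $1$. Two moves do not change $\fr{x;m}$:
\begin{itemize}
\item merging two members at the same point by multiplying their labels;
\item adding a member $(1,q)$, where $q\leq p_v$ for some $v$.
\end{itemize}
These moves turn any family into one with exactly one member at each cell of $Y$. Hence a formula that is multilinear in the labels and invariant under the moves defines a linear map on tensors, and may be evaluated on any family.

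For a map $\alpha$ of points write $\alpha x=(a_v,\alpha(p_v))_v$, and write $x+e_i$ for the translate of $x$. Define
\begin{align}
\fr{x;m}\shpr\fr{x';n}&=\sum_{(k,\alpha,\beta)}\lambda^{m+n-k}\fr{\alpha x\sqcup\beta x';k},
\label{eq:prod}\\
P_i\fr{x;m}&=\fr{x+e_i;m+e_i},
\label{eq:op}
\end{align}
where the sum is over the mixable $(m,n)$-shuffles. Both formulas are invariant under the moves. Let $\theta_n=\fr{\emptyset;n}$.

\begin{theorem}
\label{thm:alg}
With these operations $\widetilde\sha_d(A)$ is a $d$-Baxter algebra with identity $\theta_0$, and each $P_i$ is injective. The submodule $\sha_d(A)$ is closed under the operations, and is a $d$-Baxter algebra with identity $1_A\in A=A^{\ot\{0\}}$.
\end{theorem}

\begin{proof}
Commutativity and the assertions on identities are immediate. By Lemma~\ref{lem:shuf}.1, both bracketings of the product of $\fr{x;m}$, $\fr{x';n}$ and $\fr{x'';l}$ equal
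\[
\sum\lambda^{m+n+l-k}\fr{\alpha x\sqcup\beta x'\sqcup\gamma x'';k},
\]
summed over the triples of increasing maps into some $[0,k]$ that fix $0$ and are jointly surjective in each coordinate. So $\shpr$ is associative.

The $P_i$ clearly commute. Let $y=\fr{x;m}$ and $y'=\fr{x';n}$. Sort the terms of $P_iy\shpr P_iy'$ according to whether $1$ is a value of $\alpha_i$ only, of $\beta_i$ only, or of both. After translation by $-e_i$, the three classes become the terms of $y\shpr P_iy'$, of $P_iy\shpr y'$ and of $\lambda_i\,y\shpr y'$. This proves equation~(\ref{eq:bax}). A left inverse of $P_i$ is obtained by applying $s\mapsto\max(s-1,0)$ to the $i$-th coordinate of the points and of the frame.

Finally, $k_i=\max(\alpha_i(m_i),\beta_i(n_i))$ in every mixable shuffle. So the condition that the frame equals the size is preserved by $\shpr$, and it is clearly preserved by $P_i$.
\end{proof}

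For $d=1$ the diagrams are intervals, and $\sha_1(A)$ is the algebra of~\cite{GK}. For $d=2$, the element $P_1(1)\shpr P_2(1)$ is the diagram $\{0,e_1,e_2\}$ filled with $1$'s, whereas $P_1P_2(1)$ is the square with four cells filled with $1$'s.

\section{The free $d$-Baxter algebra}
\label{sec:free}

\subsection{The basic free construction}

\begin{theorem}
\label{thm:main}
Let $A$ be any algebra. The $d$-Baxter homomorphism
\[
\varphi:F(A)\to\sha_d(A)
\]
that extends the inclusion of $A$ has a $C$-linear left inverse. Hence the $d$-Baxter subalgebra of $\sha_d(A)$ generated by $A$ is the free $d$-Baxter algebra on $A$.
\end{theorem}

When $d=1$ this subalgebra is all of $\sha_1(A)$, because $a_0\ot\cdots\ot a_k=a_0\shpr P(a_1\ot\cdots\ot a_k)$. So the theorem contains~\cite[Theorem 4.1]{GK}.

For the proof we cut diagrams in two across direction $i$, in analogy with Chen's formula for a concatenation of paths~\cite{Ch}. We show that this operation exists on $F(A)$ as well. We then show that an element of $F(A)$ can be recovered from its image in $A$ and its proper cuts in the $d$ directions. The pieces are smaller than the element, so the left inverse can be built by induction.

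\subsection{Two auxiliary algebras}

Let $J\subseteq I$, and let $K=K_J$ be the span of the $\theta_n$ with $n_i=0$ for $i\notin J$. It is a $J$-Baxter algebra with $P_j\theta_n=\theta_{n+e_j}$, and as an algebra it is the tensor product of the $K_{\{j\}}$, $j\in J$. Put $\partial_j\theta_n=\theta_{n-e_j}$ if $n_j>0$, and $\partial_j\theta_n=0$ otherwise. Equation~(\ref{eq:bax}) in the factor $K_{\{j\}}$ gives
\begin{equation}
\partial_j(kk')=\partial_j(k)k'+k\,\partial_j(k')+\lambda_j\partial_j(k)\partial_j(k').
\label{eq:leib}
\end{equation}

For a nonunital $J$-Baxter algebra $M$, let $C\oplus M$ be the algebra obtained by adjoining an identity, and put
\[
H(M)=K\ot(C\oplus M)=K\oplus(K\ot M),\qquad \iota(b)=\theta_0\ot b\quad(b\in M).
\]
On $K\ot M$ define
\[
\Pi_j(k\ot b)=k\ot P_jb,\qquad D_j(k\ot b)=k\ot b+\partial_jk\ot(P_jb+\lambda_jb).
\]
Since $\partial_j$ is locally nilpotent, $D_j$ is bijective. Extend $P_j$ from $K$ to $H(M)$ by setting $P_j=\Pi_jD_j^{-1}$ on $K\ot M$. This is repeated integration by parts.

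\begin{lemma}
\label{lem:H}
$H(M)$ is a $J$-Baxter algebra, and $\iota$ is an injective homomorphism of nonunital $J$-Baxter algebras.
\end{lemma}

\begin{proof}
All the $\Pi_j$ and $D_j$ commute, so the $P_j$ do. Fix $j$ and omit it from the notation. Equation~(\ref{eq:bax}) holds for two elements of $K$. Let $h\in K$, $u=k\ot b$, $v=k'\ot b'$ and $w=kk'\ot(b*b')$. From equation~(\ref{eq:leib}) and the identity $(P+\lambda)(b*b')=(Pb+\lambda b)(Pb'+\lambda b')$ we get
\begin{align*}
D(Ph\cdot u)&=h\cdot\Pi u+Ph\cdot Du+\lambda\,h\cdot Du,\\
Dw&=Du\cdot\Pi v+\Pi u\cdot Dv+\lambda\,Du\cdot Dv.
\end{align*}
Apply $P$, and use $PD=\Pi$, $\Pi(Ph\cdot u)=Ph\cdot\Pi u$ and $\Pi w=\Pi u\cdot\Pi v$. The results are equation~(\ref{eq:bax}) for the pairs $(h,Du)$ and $(Du,Dv)$. This suffices because $D$ is onto. The assertion on $\iota$ follows from $D\iota=\iota$.
\end{proof}

Let $E_j$ be the linear endomorphism of $H(M)$ that fixes the $\theta_n$ with $n_j=0$ and kills both the other $\theta_n$ and $K\ot M$. The $E_j$ are commuting idempotent algebra endomorphisms. From the definitions,
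\begin{equation}
E_jP_j=0,\qquad E_jP_l=P_lE_j\ \ (l\neq j),\qquad P_j(zE_j(z'))=P_j(z)E_j(z').
\label{eq:E}
\end{equation}
The coefficient of $\theta_0\in K$ is an algebra homomorphism $\vep:H(M)\to C$, with $\vep P_j=0$, $\vep E_j=\vep$ and $\vep\iota=0$.

Now let $R$ be a $d$-Baxter algebra and let $i\in I$. Take $J=I\setminus\{i\}$ and $M=(R,*_i)$, and write $H_i(R)$ for $H(M)$. On the product algebra
\[
\widehat R_i=(R\ot H_i(R))\times R
\]
define
\begin{align}
P_i(u,g)&=\bigl((P_i\ot\id)u+1\ot\iota(g),\ P_ig\bigr),
\label{eq:Pi}\\
P_j(u,g)&=\bigl((\id\ot P_j+P_j\ot E_j)u,\ P_jg\bigr)\qquad(j\neq i).
\label{eq:Pj}
\end{align}
The operator in equation~(\ref{eq:Pj}) is a variant of the one on a tensor product of augmented Baxter algebras studied in~\cite{GXZ}.

\begin{lemma}
\label{lem:hat}
$\widehat R_i$ is a $d$-Baxter algebra, and it depends functorially on $R$.
\end{lemma}

\begin{proof}
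Write $P=P_i\ot\id$. This is a Baxter operator that is linear over $1\ot H_i(R)$. With $a=1\ot\iota(g)$ and $b=1\ot\iota(h)$, the first component of $P_i\bigl((u,g)*_i(v,h)\bigr)$ is
\[
Pu\,Pv+b\,Pu+a\,Pv+ab=(Pu+a)(Pv+b).
\]
So $P_i$ is a Baxter operator.

For $j\neq i$ put $Q=\id\ot P_j+P_j\ot E_j$, and omit the index $j$. If $u=f\ot z$ and $u'=f'\ot z'$, then equation~(\ref{eq:E}) gives
\[
Q(u\,Qu')=ff'\ot P(zPz')+fPf'\ot Pz\,Ez'+P(fPf')\ot E(zz').
\]
Adding the symmetric expression and $\lambda Q(uu')$, we obtain
\[
ff'\ot Pz\,Pz'+fPf'\ot Pz\,Ez'+f'Pf\ot Ez\,Pz'+Pf\,Pf'\ot E(zz'),
\]
which is $Qu\,Qu'$. The operators $Q$ for different $j$ commute by equation~(\ref{eq:E}). They commute with $P_i\ot\id$, and $Q(1\ot\iota(g))=1\ot\iota(P_jg)$. So all $d$ operators on $\widehat R_i$ commute. Functoriality is clear.
\end{proof}

\subsection{Cutting a diagram}

Write $\sha=\sha_d(A)$, and let $\sha_{<s}$ be the sum of the $A^{\ot Y}$ with $|m(Y)|<s$. Fix $i\in I$ and put $K=K_{I\setminus\{i\}}$.

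\begin{prop}
\label{prop:cut}
There is a linear map $\Delta_i:\sha\to\sha\ot H_i(\sha)$ such that $y\mapsto(\Delta_iy,y)$ is a $d$-Baxter homomorphism $\sha\to\widehat\sha_i$ and, for $y\in A^{\ot Y}$ with $|m(Y)|=s$,
\begin{equation}
\Delta_iy-y\ot1\ \in\ \sha_{<s}\ot\bigl(K\oplus(K\ot\sha_{<s})\bigr).
\label{eq:small}
\end{equation}
In particular $\Delta_ia=a\ot1$ for $a\in A$.
\end{prop}

\begin{proof}
We first realize $H_i(\sha)$ inside $\widetilde\sha_d(A)$. By equation~(\ref{eq:prod}),
\begin{equation}
\theta_n\shpr P_lz=P_l(\theta_n\shpr z)\qquad\text{if }n_l=0.
\label{eq:lin}
\end{equation}
Let $Z$ be the sum of those summands of $\widetilde\sha_d(A)$ for which $Y\neq\emptyset$ and the frame $k$ has $k_i=m_i(Y)$. Call $|k-m(Y)|$ the excess of such a summand. If $\fr{x;m}\in\sha$ and $\theta_n\in K$, then $\theta_n\shpr\fr{x;m}$ is $\fr{x;m+n}$ plus terms of excess less than $|n|$. Indeed, excess $|n|$ occurs only when, in every coordinate, all nonzero positions of $\theta_n$ are placed last. By induction on the excess, multiplication $K\ot\sha\to Z$ is bijective. All frames in this product are at most $m+n$. So the same induction shows that a summand of $Z$ with $|k|<s$ comes from $K\ot\sha_{<s}$.

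Consider the algebra homomorphism
\[
\psi:H_i(\sha)\to\widetilde\sha_d(A),\qquad k\ot(c+g)\mapsto ck+k\shpr P_ig.
\]
By equation~(\ref{eq:lin}) and the injectivity of $P_i$, it is an isomorphism onto $K\oplus P_iZ$. To see that it commutes with $P_j$ for $j\neq i$, we need $P_j\psi D_j=\psi\Pi_j$, that is,
\[
P_j\bigl(\theta_n\shpr b+\partial_j\theta_n\shpr(P_jb+\lambda_jb)\bigr)=\theta_n\shpr P_jb\qquad(b=P_ig).
\]
This is equation~(\ref{eq:bax}) if $n_j>0$, and equation~(\ref{eq:lin}) if $n_j=0$. We identify $H_i(\sha)$ with $K\oplus P_iZ$. Then $\iota(g)=P_ig$.

Let $y=\fr{x;m}\in\sha$ and $n\in[0,m]$. Call a member $(a,p)$ of $x$ {\bf upper} if $p_i>n_i$, and {\bf lower} otherwise. Call $n$ a {\bf cut} of $y$ if every upper member has $p_j\leq n_j$ for all $j\neq i$. Given a cut, define a map $\kappa$ on points by
\[
\kappa(p)_i=p_i,\qquad \kappa(p)_j=\max(p_j-n_j,0)\quad(j\neq i).
\]
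Let $x'$ consist of $(1,n_ie_i)$ and the $(a,\kappa(p))$ for the lower members $(a,p)$. Let $x''$ consist of the $(a,p-n_ie_i)$ for the upper members. Put $m'_i=n_i$, $m'_j=m_j-n_j$ for $j\neq i$, and $m''=m-m'$. Define
\[
\Delta_iy=\sum_{n\text{ a cut}}y'\ot y'',\qquad y'=\fr{x';m'},\quad y''=\fr{x'';m''}.
\]

This formula is invariant under the moves. The only case to check is that of a lower member $(1,q)$ added below an upper member, and then $\kappa(q)\leq n_ie_i$. If $j\neq i$ and $m_j>n_j$, a member with $p_j=m_j$ is lower; hence $y'\in\sha$. Moreover $y''\in K$ if $n_i=m_i$, and $y''\in P_iZ$ otherwise. The cut $n=m_ie_i$ contributes $y\ot1$. Every other cut has $|m'|<|m|$ and $|m''|\leq|m|$. Together with the first paragraph, this proves~(\ref{eq:small}).

Next let $\tilde y=\fr{\tilde x;\tilde m}\in\sha$. A term of $\Delta_i(y\shpr\tilde y)$ is given by a mixable shuffle $(k,\alpha,\beta)$ and a cut $c$ of $\fr{\alpha x\sqcup\beta\tilde x;k}$. Apply Lemma~\ref{lem:shuf}.2. By~(\ref{eq:cut}), $\alpha$ and $\beta$ preserve the distinction between upper and lower members, and $c$ is a cut exactly when $n$ and $\tilde n$ are cuts of $y$ and $\tilde y$. Take the first of the two smaller shuffles in coordinate $i$, and the second in the other coordinates. This gives a mixable $(m',\tilde m')$-shuffle, and the remaining data give a mixable $(m'',\tilde m'')$-shuffle. These shuffles put the lower and upper members at the same points as the cut $c$ does. They put the two added members at points of the $i$-th axis, the larger of which is $c_ie_i$. The weights agree as well. Therefore $\Delta_i(y\shpr\tilde y)=\Delta_i(y)\Delta_i(\tilde y)$.

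The cuts of $P_iy$ with positive $i$-th coordinate are the $n+e_i$ with $n$ a cut of $y$, and they contribute $P_iy'\ot y''$. The only other cut is $m-m_ie_i$, which contributes $1\ot P_iy=1\ot\iota(y)$. This agrees with equation~(\ref{eq:Pi}).

Let $j\neq i$. The cuts of $P_jy$ with positive $j$-th coordinate are the $n+e_j$ with $n$ a cut of $y$, and they contribute $y'\ot P_jy''$. A point $n$ with $n_j=0$ is a cut of $P_jy$ exactly when there are no upper members, that is, when $n_i=m_i$. It is then a cut of $y$ too, and it contributes $P_jy'\ot y''$. For these cuts of $y$ we have $E_jy''=y''$, and for all others $E_jy''=0$. This agrees with equation~(\ref{eq:Pj}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $F=F(A)$ and $F_n=F_n(A)$. By Lemma~\ref{lem:hat}, the map $a\mapsto(a\ot1,a)$ extends to a $d$-Baxter homomorphism $F\to\widehat F_i$. Its second component is the identity. Denote the first by
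\[
\delta_i:F\to F\ot H_i(F),
\]
and put $\bar\delta_if=\delta_if-f\ot1$ and $\bar\Delta_iy=\Delta_iy-y\ot1$. For a linear map $\rho$ write $H(\rho)=\id_K\ot(\id_C\oplus\rho)$. The map $(u,g)\mapsto(\id\ot\vep)u$ is a $d$-Baxter homomorphism $\widehat F_i\to F$. So the uniqueness in the universal property, together with Proposition~\ref{prop:cut}, gives
\begin{equation}
(\id\ot\vep)\delta_i=\id,\qquad \bar\Delta_i\varphi=(\varphi\ot H(\varphi))\bar\delta_i.
\label{eq:compat}
\end{equation}
In the rest of this proof, a tensor product of submodules stands for its image in the full tensor product.

\begin{lemma}
\label{lem:filt}
If $f\in F_n$, then $\bar\delta_if\in F_{n-1}\ot\bigl(K\oplus(K\ot F_{n-1})\bigr)$.
\end{lemma}

\begin{proof}
Let $H^{(q)}\subseteq H_i(F)$ be spanned by the $\theta_m$ with $|m|\leq q$ and the $\theta_m\ot g$ with $g\in F_s$ and $|m|+s+1\leq q$. Then $H^{(q)}H^{(q')}\subseteq H^{(q+q')}$. The maps $E_j$, $D_j$ and $D_j^{-1}$ preserve this filtration, and so $P_jH^{(q)}\subseteq H^{(q+1)}$. By induction on expressions, equations~(\ref{eq:Pi}) and~(\ref{eq:Pj}) give $\delta_iF_n\subseteq\sum_{p+q=n}F_p\ot H^{(q)}$. By equation~(\ref{eq:compat}) we have $\bar\delta_i=(\id\ot(\id-\vep))\delta_i$, and $\id-\vep$ kills $H^{(0)}=C$. So only terms with $q\geq1$ remain.
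\end{proof}

The next lemma is modeled on the projection onto coinvariants in the fundamental theorem of Hopf modules~\cite{Sw}.

\begin{lemma}
\label{lem:rec}
There are linear maps $\Lambda_i:F\ot H_i(F)\to F$ such that
\[
f=\vep_A(f)-\sum_{i\in I}\Lambda_i(\bar\delta_if)\qquad(f\in F).
\]
\end{lemma}

\begin{proof}
Fix $i$. By Lemma~\ref{lem:double}, there is an algebra endomorphism $\gamma$ of $F\ot H_i(F)$ that is the identity on $F\ot K$ and satisfies
\[
\gamma(1\ot\iota(g))=\delta_i(P_ig)=1\ot\iota(g)+(P_i\ot\id)\delta_i(g).
\]
By Lemma~\ref{lem:filt}, $\id-\gamma$ maps $F\ot(K\oplus(K\ot F_n))$ into $F\ot(K\oplus(K\ot F_{n-1}))$, and it kills $F\ot K$. So it is locally nilpotent, and $\gamma$ is an automorphism with inverse $\sum_{k\geq0}(\id-\gamma)^k$. Put
\[
\Theta_i=(\id\ot\vep)\gamma^{-1},\qquad \pi_i=\Theta_i\delta_i.
\]
Then $\pi_i$ is an algebra endomorphism of $F$, and
\begin{equation}
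\pi_if-f=\Theta_i(\bar\delta_if).
\label{eq:pi}
\end{equation}
It fixes $A$. It kills $P_iF$, because $\gamma^{-1}\delta_i(P_ig)=1\ot\iota(g)$.

We claim that $\pi_i$ preserves the ideal $F\cdot P_jF$ for each $j\neq i$. Let $\mathfrak a$ be the ideal of $F\ot H_i(F)$ generated by $P_jF\ot1$, $1\ot P_jK$ and $1\ot\iota(P_jF)$. Since $P_j(K\ot F)\subseteq K\ot P_jF$, equation~(\ref{eq:Pj}) shows that $\delta_i(P_jF)\subseteq\mathfrak a$. The map $\gamma$ fixes the generators of the first two kinds, and it sends $1\ot\iota(P_jg)$ to $\delta_i(P_jP_ig)\in\mathfrak a$. So $\mathfrak a$ is stable under $\gamma$, and hence under $\gamma^{-1}$ by the series above. Finally $(\id\ot\vep)\mathfrak a\subseteq F\cdot P_jF$. This proves the claim.

It follows that $\pi_d\cdots\pi_1$ fixes $A$ and kills every $P_jF$. These generate $F$ as an algebra, so $\pi_d\cdots\pi_1=\vep_A$. Therefore
\[
\vep_A(f)-f=\sum_{i\in I}\pi_d\cdots\pi_{i+1}(\pi_if-f),
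\]
and by equation~(\ref{eq:pi}) we may take $\Lambda_i=\pi_d\cdots\pi_{i+1}\Theta_i$.
\end{proof}

We now construct the left inverse. For $y\in\sha$ let $y_0\in A$ be its component on the diagram $\{0\}$. The map $y\mapsto y_0$ is an algebra homomorphism that kills every $P_i\sha$, so $\varphi(f)_0=\vep_A(f)$. Define a linear map $r:\sha\to F$ by
\[
r(y)=y_0-\sum_{i\in I}\Lambda_i\bigl((r\ot H(r))\bar\Delta_iy\bigr).
\]
This is a valid recursion on $|m(Y)|$, by~(\ref{eq:small}) and because $\sha_{<s}$ is a direct summand of $\sha$. Suppose that $r\varphi$ is the identity on $F_{n-1}$, and let $f\in F_n$. By equation~(\ref{eq:compat}) and Lemma~\ref{lem:filt},
\[
(r\ot H(r))\bar\Delta_i\varphi(f)=(r\varphi\ot H(r\varphi))\bar\delta_if=\bar\delta_if.
\]
Lemma~\ref{lem:rec} now gives $r\varphi(f)=f$. By induction $r\varphi=\id$, which proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

\begin{coro}
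\label{co:inj}
The operators $P_i$ on $F(A)$ are injective.
\end{coro}

\section{A basis of trees}
\label{sec:basis}

For $d\geq2$ the free algebra is in general a proper part of $\sha_d(A)$. We now determine it explicitly.

\subsection{Normal trees}

A {\bf Lyndon word} over a totally ordered alphabet is a nonempty word that is lexicographically smaller than each of its proper nonempty suffixes. Every word has a unique factorization $w=\ell_1^{k_1}\cdots\ell_r^{k_r}$ into Lyndon words $\ell_1>\cdots>\ell_r$. We use the following theorem of Radford~\cite{Ra}; see also~\cite[Theorem 6.1]{Re}. The ordinary shuffle product of all $k_1+\cdots+k_r$ factors of $w$, divided by $k_1!\cdots k_r!$, equals $w$ plus a combination of smaller words with nonnegative coefficients.

\begin{lemma}
\label{lem:lyn}
Divide the Lyndon factors of $w$ into classes, with equal factors in the same class. Let $w_1,\ldots,w_s$ be the words formed by the classes, each in nonincreasing order. Then the shuffle product of $w_1,\ldots,w_s$ is $w$ plus a combination of smaller words.
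\end{lemma}

\begin{proof}
The normalized product in Radford's theorem for $w$ is the shuffle product of those for the $w_t$. So it dominates the shuffle product of the $w_t$, coefficient by coefficient. Also, $w$ does occur as a shuffle of the $w_t$.
\end{proof}

We define sets $\caln_T$ for $T\subseteq I$, each with a trivial element, by a simultaneous recursion on degree.

\begin{defn}
\label{def:tree}
\begin{enumerate}
\item $\caln_\emptyset=\{\circ,\bullet\}$. Both elements have degree $0$, and $\circ$ is the trivial one.
\item A {\bf normal tree} is a tuple $\tau=(\tau_T)_{T\subseteq I}$ with $\tau_T\in\caln_T$. Its degree is the sum of the degrees of the $\tau_T$. It is trivial if all $\tau_T$ are trivial. Otherwise its {\bf type} $\tp(\tau)$ is the intersection of the sets $T$ for which $\tau_T$ is nontrivial.
\item The alphabet $\calu_i$ consists of the normal trees for which $\tau_T$ is trivial whenever $i\in T$. Order it by degree, breaking ties in any fixed way, with the trivial tree least. A word $u_1\cdots u_k$ over $\calu_i$ has degree $k+\sum\deg u_t$.
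\item The {\bf type} of a Lyndon word over $\calu_i$ is $\{i\}\cup\bigcap_u\tp(u)$, where $u$ runs through its nontrivial letters. The Lyndon word consisting of the trivial letter alone has type $\{i\}$.
\item For $i\in T$, let $\caln_T^i$ be the set of words over $\calu_i$ all of whose Lyndon factors have type $T$. Its trivial element is the empty word. For $T\neq\emptyset$ put $\caln_T=\caln_T^{\min T}$.
\end{enumerate}
\end{defn}

One may picture $\tau_\emptyset$ as the root and each word as a branch, along which the letters are attached. There are finitely many normal trees of each degree. Let $\nu(\tau)$ be the total number of occurrences of $\bullet$ in $\tau$, at all levels, and number these occurrences in a fixed way. A {\bf labeling} assigns an element of $A$ to each of them. Labeled trees and labeled words have {\bf values} in $F(A)$. The value of $\circ$ and of the empty word is $1$, the value of $\bullet$ is its label, and
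\[
[\tau]=\prod_T[\tau_T],\qquad [u_1\cdots u_k]=P_i\bigl([u_1]\,[u_2\cdots u_k]\bigr)\quad(u_t\in\calu_i).
\]
On the right of the second formula, $[u_1]$ is the value of a tree and $[u_2\cdots u_k]$ that of a word. We write $[\tau;a_1,\ldots,a_\nu]$ to display the labels.

Let $\bar A=A/C1_A$, and put
\[
\calt(A)=\bigoplus_{\tau:\ \tau_\emptyset=\circ}A\ot\bar A^{\ot\nu(\tau)}.
\]
Define $\Phi:\calt(A)\to F(A)$ on the summand of $\tau$ by
\begin{equation}
\Phi(a_0\ot\bar a_1\ot\cdots\ot\bar a_\nu)=
\sum_{V\subseteq\{1,\ldots,\nu\}}(-1)^{|V|}\,a_0\Bigl(\prod_{v\in V}a_v\Bigr)[\tau;a^V],
\label{eq:Phi}
\end{equation}
where $a^V$ is $(a_1,\ldots,a_\nu)$ with the entries indexed by $V$ replaced by $1$. If $a_v=1$ for some $v\geq1$, the terms cancel in pairs. So $\Phi$ is well defined, and it is natural in $A$.

\begin{theorem}
\label{thm:basis}
\begin{enumerate}
\item Let $X$ be a set. The values of the normal trees labeled by nonconstant monomials in $X$ form a $C$-basis of $F(C[X])$, the free $d$-Baxter algebra on $X$. For $S\neq\emptyset$, the nontrivial ones whose type contains $S$ form a basis of $P_SF(C[X])$.
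\item For every algebra $A$, the map $\Phi:\calt(A)\to F(A)$ is an isomorphism of $A$-modules.
\end{enumerate}
\end{theorem}

\subsection{The free algebra on a set}

We prove part 1. The free algebra on $X$ commutes with base change, by its universal property. So we may assume that $C=\ZZ[\lambda_1,\ldots,\lambda_d]$ is a polynomial ring. Put $A=C[X]$ and $F=F(A)$. Give $X$ degree $0$, and give the $\lambda_i$ and the $P_i$ degree $1$. The defining relations are homogeneous, so $F$ is graded. Call a map of nonnegatively graded modules an {\bf $n$-isomorphism} if it is bijective in degrees at most $n$. This property is preserved by tensoring with a nonnegatively graded module over a nonnegatively graded ring.

Put $B_\emptyset=F$, and $B_S=C\oplus P_SF$ for $S\neq\emptyset$. The sum is direct because $\vep_A$ kills $P_SF$. By Lemma~\ref{lem:double} these are graded subalgebras of $F$, and $B_T\subseteq B_S$ for $T\supseteq S$. For a collection $\cale$ of subsets of $I$ that is closed under passing to supersets, let $B_\cale$ be the colimit, in the category of commutative $C$-algebras, of the $B_T$ with $T\in\cale$ and their inclusions. Let $L_S$ be this colimit for $\cale=\{T\mid T\supsetneq S\}$. In particular $L_I=C$.

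The first step follows the pattern of Lambek's lemma on initial algebras~\cite{La}.

\begin{lemma}
\label{lem:lambek}
The natural homomorphism $\pi:A\ot L_\emptyset\to F$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $G=A\ot L_\emptyset$, and let $\eta_S:B_S\to G$ be the canonical map for $S\neq\emptyset$. Put $Q_i=\eta_{\{i\}}P_i\pi$. Then $\pi Q_i=P_i\pi$, so
\[
Q_i(x)Q_i(y)=\eta_{\{i\}}P_i(\pi x*_i\pi y)=Q_i\bigl(xQ_i(y)+Q_i(x)y+\lambda_ixy\bigr).
\]
For $i\neq j$ we also have $Q_iQ_j=\eta_{\{i,j\}}P_iP_j\pi=Q_jQ_i$. Thus $G$ is a $d$-Baxter algebra and $\pi$ is a $d$-Baxter homomorphism. The universal property gives a $d$-Baxter homomorphism $\sigma:F\to G$ extending $A\to G$, and $\pi\sigma=\id$. Now
\[
\sigma\pi(\eta_{\{i\}}P_if)=\sigma P_if=Q_i\sigma f=\eta_{\{i\}}P_if.
\]
These elements and $A$ generate the algebra $G$, so $\sigma\pi=\id$.
\end{proof}

\begin{lemma}
\label{lem:cube}
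Let $\cald$ be a collection of subsets of $I$ closed under passing to supersets. For $T\in\cald$ let $N_T\to B_T$ be a map of nonnegatively graded $C$-modules. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $S\in\cald$, multiplication $\bigotimes_{T\supseteq S}N_T\to B_S$ is an $n$-isomorphism.
\item[(b)] For all $S\in\cald$, multiplication $N_S\ot L_S\to B_S$ is an $n$-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the condition in (b) holds for all members of a subcollection $\cale$ closed under supersets. We claim that $\bigotimes_{T\in\cale}N_T\to B_\cale$ is an $n$-isomorphism. This is clear if $\cale$ is empty. Otherwise let $S$ be minimal in $\cale$ and put $\cale'=\cale\setminus\{S\}$. Then $B_\cale=B_S\ot_{L_S}B_{\cale'}$. By base change, $N_S\ot B_{\cale'}\to B_\cale$ is an $n$-isomorphism, and the claim follows by induction.

For $\cale=\{T\mid T\supseteq S\}$ we have $B_\cale=B_S$, so (b) implies (a). Conversely, assume (a), and assume inductively that the condition in (b) holds for all $T\supsetneq S$. By the claim, $\bigotimes_{T\supsetneq S}N_T\to L_S$ is an $n$-isomorphism. So (a) for $S$ gives (b) for $S$.
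\end{proof}

From now on, labels are nonconstant monomials. Let $N_T$ and $N_T^i$ be the free graded $C$-modules on the labeled elements of $\caln_T$ and $\caln_T^i$. Note that $N_\emptyset=A$.

For $i\notin S$, let $\calu_{i,S}$ be the set of letters in $\calu_i$ that are trivial or have type containing $S$. The labeled such letters form a basis of $U_{i,S}=\bigotimes_{T\supseteq S,\ i\notin T}N_T$. Let $\calw_{i,S}$ be the set of words over $\calu_i$ all of whose Lyndon factors have type containing $S$. If $S=\emptyset$, this is the set of all words. If $S\neq\emptyset$, then
\begin{equation}
\calw_{i,S}=\{\text{words over }\calu_{i,S}\text{ that do not end in the trivial letter}\}.
\label{eq:words}
\end{equation}
Indeed, the trivial letter is the least Lyndon word, and no other Lyndon word ends in it.

Since $P_SF$ is closed under products and under $P_i$, it follows from~(\ref{eq:words}), by induction on degree, that a nonempty word in $\calw_{i,S}$ has its value in $P_{S\cup\{i\}}F$, and that a nontrivial tree whose type contains $S$ has its value in $P_SF$. So taking values gives graded maps $N_T\to B_T$ and $N_T^i\to B_T$.

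We prove by induction on $n$ that condition (a) of Lemma~\ref{lem:cube} holds for the $N_T$, with $\cald$ the collection of all subsets of $I$. This is vacuous for $n=-1$, and its validity for all $n$ is part 1 of the theorem. Assume it for $n-1$, and fix $i$ and a set $S$ with $i\notin S$. Applying the assumption to $S$ and to $S\cup\{i\}$, we find that
\begin{equation}
U_{i,S}\ot B_{S\cup\{i\}}\to B_S\quad\text{is an $(n-1)$-isomorphism.}
\label{eq:step}
\end{equation}

We claim that the labeled words in $\calw_{i,S}$ give a basis of $B_{S\cup\{i\}}$ up to degree $n$. By this we mean that the map from the free module on them is an $n$-isomorphism. Suppose that this holds up to degree $k-1$, where $0\leq k\leq n$. By~(\ref{eq:step}), the products $[u][w]$ with $u\in\calu_{i,S}$ and $w\in\calw_{i,S}$ give a basis of $B_S$ up to degree $k-1$. If $S=\emptyset$, then $B_S=P_SF$. If $S\neq\emptyset$, the pair consisting of the trivial letter and the empty word gives $1$. The other products lie in $P_SF$, so they give a basis of $P_SF$ up to degree $k-1$. Now $B_{S\cup\{i\}}=C\oplus P_i(P_SF)$, the operator $P_i$ is injective by Corollary~\ref{co:inj}, and $P_i([u][w])=[uw]$. In view of~(\ref{eq:words}), the claim holds up to degree $k$. By induction it holds up to degree $n$.

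Sorting the Lyndon factors by type gives a bijection $w\mapsto(w_T)$ from $\calw_{i,S}$ to $\prod_{T\supseteq S\cup\{i\}}\caln_T^i$, and likewise for labeled words. Let $w$ have degree at most $n$. By repeated use of equation~(\ref{eq:bax}), $\prod_T[w_T]$ is the sum of the values of the ordinary shuffles of the $w_T$, plus an element of $\lambda_iB_{\{i\}}$. By the claim for the empty set, the latter element is a combination of values of words of smaller degree. Apply Lemma~\ref{lem:lyn} to the underlying unlabeled words. It shows that
\[
\prod_T[w_T]=[w]+\text{a combination of values of earlier words}.
\]
Here a word is earlier than $w$ if it has smaller degree, or has the same degree and a lexicographically smaller unlabeled word. The product lies in $B_{S\cup\{i\}}$, so by the claim only words in $\calw_{i,S}$ occur. There are finitely many unlabeled words of each degree. So this triangularity shows that
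\[
\bigotimes_{T\supseteq S\cup\{i\}}N_T^i\to B_{S\cup\{i\}}
\]
is an $n$-isomorphism.

Thus the $N_T^i$ satisfy (a) on the collection of sets containing $i$. By Lemma~\ref{lem:cube}, $N_T^i\ot L_T\to B_T$ is an $n$-isomorphism whenever $i\in T$. Take $i=\min T$ for $T\neq\emptyset$, and use Lemma~\ref{lem:lambek} for $T=\emptyset$. Then the $N_T$ satisfy (b) for all $T\subseteq I$, and hence they satisfy (a). This completes the induction and proves part 1. \hfill$\blacksquare$

\subsection{The free algebra on an algebra}

We prove part 2, with $C$ arbitrary again. First let $A=C[X]$. By part 1, $F(A)$ is the free $A$-module on the values of the trees with $\tau_\emptyset=\circ$, labeled by nonconstant monomials. Let $a_1,\ldots,a_\nu$ be such monomials. The value $[\tau;a^V]$ is a combination of basis elements with at most $\nu-|V|$ labels. Indeed, if the $a_v$ are distinct variables, this follows from the grading of $F(C[X])$ by degree in $X$; the general case follows by substituting monomials for the variables. So equation~(\ref{eq:Phi}) is unitriangular with respect to the number of labels, and $\Phi$ is bijective.

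In general write $A=A'/\mathfrak b$, with $A'$ a polynomial algebra. The maps $\calt(A')\to\calt(A)$ and $F(A')\to F(A)$ are onto, so $\Phi$ is onto for $A$. The kernel of $F(A')\to F(A)$ is the least ideal that contains $\mathfrak b$ and is stable under the $P_i$.

Let $A''=A'[y_b\mid b\in\mathfrak b]$. Define $A'$-algebra maps $\alpha,\beta:A''\to A'$ by $\alpha(y_b)=b$ and $\beta(y_b)=0$. The map $F(\alpha)-F(\beta)$ is $F(A')$-linear and commutes with the $P_i$, and its image contains $\mathfrak b$. So its image contains the kernel just described. Suppose that $\xi\in\calt(A')$ and that $\Phi(\xi)$ lies in this kernel. Since $\Phi$ is natural and is bijective for $A'$ and $A''$, the element $\xi$ lies in the image of $\calt(\alpha)-\calt(\beta)$. As $\alpha$ and $\beta$ agree modulo $\mathfrak b$, it maps to zero in $\calt(A)$. Hence $\Phi$ is injective for $A$. \hfill$\blacksquare$

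\medskip
Let $\deg_i\tau$ be the number of applications of $P_i$ in the expression $[\tau]$, and put $t_S=\prod_{i\in S}t_i$.

\begin{coro}
\label{co:count}
The generating function $f=\sum_\tau z^{\nu(\tau)}\prod_it_i^{\deg_i\tau}$ of all normal trees is the unique solution in $\ZZ[z][[t_1,\ldots,t_d]]$ of
\[
f=(1+z)\prod_{\emptyset\neq S\subseteq I}(1+t_Sf)^{(-1)^{|S|+1}}.
\]
\end{coro}

\begin{proof}
Let $f_T$ be the generating function of $\caln_T$, so that $f=\prod_Tf_T$ and $f_\emptyset=1+z$. Take $C=\ZZ$, all weights zero and $X=\{x\}$. Then $F(C[x])$ is graded by the degrees in $x$ and in each $P_i$, and its Hilbert series is $f$ at $z=x/(1-x)$. This substitution is injective, and so is $P_S$. Hence Theorem~\ref{thm:basis}.1 gives $\prod_{T\supseteq S}f_T=1+t_Sf$ for $S\neq\emptyset$. M\"obius inversion yields the equation, which determines $f$ degree by degree.
\end{proof}

\section{Relation to constructions of Cartier and Rota}
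\label{sec:RC}

Cartier and Rota worked without an identity. For a nonunital algebra $A$, let $F^0(A)$ be the free nonunital $d$-Baxter algebra on $A$. The following extends Cartier's construction.

\begin{prop}
\label{prop:cartier}
The natural map $F^0(A)\to F(C\oplus A)$ is injective. Hence $F^0(A)$ is the nonunital $d$-Baxter subalgebra of $\sha_d(C\oplus A)$ generated by $A$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:H}, with $J=I$, embeds $F^0(A)$ in the $d$-Baxter algebra $H(F^0(A))$. By the two universal properties, this embedding factors through $F(C\oplus A)$. The second assertion follows from Theorem~\ref{thm:main}.
\end{proof}

Rota~\cite{Ro} realized the free Baxter algebra by partial sums of generic sequences. For a nonempty diagram $W$ and an algebra $R$, let $R^W$ be the algebra of functions $W\to R$, with the operators
\[
(P_ig)(p)=\lambda_i\sum_{k\geq1,\ p+ke_i\in W}g(p+ke_i).
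\]
These are Baxter operators of weights $\lambda_i$, and they commute because $W$ is a diagram. For $a\in A$ let $a^{(p)}\in A^{\ot W}$ be the tensor with $a$ at $p$ and $1$ elsewhere.

\begin{theorem}
\label{thm:rota}
Suppose that multiplication by each $\lambda_i$ is injective on all tensor powers of $A$, as it is when the weights are $\pm1$. Then the $d$-Baxter homomorphism
\[
F(A)\to\prod_W(A^{\ot W})^W
\]
that sends $a\in A$ to the functions $p\mapsto a^{(p)}$ is injective.
\end{theorem}

\begin{proof}
For $y=\fr{x;m}\in\sha_d(A)$, with $x=(a_v,p_v)_v$, and for $p\in W$, put
\begin{equation}
\mathrm{ev}_W(y)(p)=\lambda^m\sum_\omega\prod_va_v^{(\omega(p_v))}.
\label{eq:ev}
\end{equation}
The sum is over the increasing maps $\omega$ on $[0,m]$ with $\omega(0)=p$ and all $\omega(p_v)\in W$. It is finite and invariant under the moves. By Lemma~\ref{lem:shuf}.1, $\mathrm{ev}_W$ is multiplicative. Sorting the terms of $\mathrm{ev}_W(P_iy)$ by the value of $\omega_i(1)$ shows that it commutes with $P_i$. So the map in the theorem is $(\mathrm{ev}_W\circ\varphi)_W$. By Theorem~\ref{thm:main}, it suffices to show that the $\mathrm{ev}_W$ have zero common kernel.

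Let $y\neq0$ have components $y_Y$, and choose $W$ of least cardinality with $y_W\neq0$. Suppose that $y_Y\neq0$, $\omega(0)=0$ and $\omega(Y)\subseteq W$. Since $\omega(q)\geq q$ for all $q$, we get $Y\subseteq W$, and so $Y=W$. Then $\omega$ permutes $W$ and is therefore the identity. Hence $\mathrm{ev}_W(y)(0)=\lambda^{m(W)}y_W\neq0$.
\end{proof}

In weight zero, integrals take the place of sums. Call a finite union $\Omega$ of closed boxes $\prod_i[0,b_i]\subset\RR^d$ a {\bf staircase region}. By Fubini's theorem, the bounded Borel functions on $\Omega$ form a $d$-Baxter algebra over $\RR$, with all weights zero, under the operators
\[
(P_ig)(\xi)=\int_{s>0,\ \xi+se_i\in\Omega}g(\xi+se_i)\,ds.
\]

\begin{theorem}
\label{thm:int}
Let $C=\RR$ and let all weights be zero. Every nonzero element of $F(\RR[X])$ takes a nonzero value for some staircase region and some substitution of step functions for the elements of $X$.
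\end{theorem}

\begin{proof}
Fix a region and a substitution. In equation~(\ref{eq:ev}), omit $\lambda^m$, let the $\omega_i$ take real values, evaluate $a_v$ at $\omega(p_v)\in\Omega$, and replace the sum by the integral over the variables $\omega_i(1),\ldots,\omega_i(m_i)$ for all $i$. Coincidences between variables have measure zero. So the same argument shows that this is a $d$-Baxter homomorphism on $\sha_d(\RR[X])$.

Given $y\neq0$ in $\sha_d(\RR[X])$, choose $W$ as in the last proof, and let $m=m(W)$. On the $i$-th axis take the piece $\{0\}$, followed by consecutive half-open intervals of lengths $w_{i1},\ldots,w_{im_i}>0$. Let $\Omega$ be the union of the products of pieces indexed by the cells of $W$. Let $x\in X$ take a constant value $x^{(p)}$ on the product indexed by $p$. The value of $y$ at the origin is a polynomial in the $w_{ik}$ and the $x^{(p)}$. A component $y_Y$ contributes to the coefficient of $\prod_{i,k}w_{ik}$ only if $m(Y)=m$ and $Y\subseteq W$. By the choice of $W$, this coefficient is $y_W\in\RR[X]^{\ot W}$. So the polynomial is nonzero, and Theorem~\ref{thm:main} finishes the proof.
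\end{proof}

\noindent{\bf Remark:} Extension by zero embeds the functions on a diagram, or on a staircase region, into the functions on any box containing it. This preserves the product and the operators, but not the identity. By Proposition~\ref{prop:cartier} and the two theorems, sums and integrals over boxes therefore detect every nonzero element of the corresponding free nonunital algebra. For $d\geq2$ this fails in the presence of $1$, since $P_1(1)P_2(1)=P_1P_2(1)$ on every box.

\section{The free $d$-Baxter algebra on $C$}
\label{sec:C}

The algebra $F(C)$ is the initial $d$-Baxter algebra, and $\sha_d(C)$ is the free module on the nonempty diagrams. For $d=2$ the two coincide.

\begin{prop}
Let $d=2$.
\begin{enumerate}
\item For all weights, $\varphi:F(C)\to\sha_2(C)$ is an isomorphism. So the initial $2$-Baxter algebra has a basis indexed by the nonempty integer partitions.
\item If both weights are zero, $F(C)$ is the shuffle algebra on two letters $x$ and $y$, with $P_1(w)=xw$ and $P_2(w)=wy$.
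\end{enumerate}
\end{prop}

\begin{proof}
1. At $z=0$ the equation of Corollary~\ref{co:count} is $f(1+t_1t_2f)=(1+t_1f)(1+t_2f)$, so $f=1/(1-t_1-t_2)$. Thus there are $\binom{m_1+m_2}{m_1}$ normal trees without $\bullet$ of bidegree $(m_1,m_2)$. This is also the number of diagrams of size $(m_1,m_2)$. By Theorems~\ref{thm:main} and~\ref{thm:basis}, $\varphi$ restricts to a split injection from the span of these trees of degree at most $n$ to the span of the diagrams with $|m(Y)|\leq n$. A split injection between free modules of the same finite rank is bijective.

2. The two operators commute. They satisfy equation~(\ref{eq:bax}) by the recursions for the shuffle product on the first letter and on the last letter. The product of $P_2^a(1)=y^a$ and $P_1(w)$ is $y^axw$ plus words with fewer initial $y$'s. By induction on the length and then on $a$, the homomorphism from $F(C)$ is onto. In each bidegree both sides are free of the same finite rank, so it is bijective.
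\end{proof}

Part 1 does not extend to $d=3$. With zero weights and $C\neq0$, the part of $F(C)$ of degree $(1,1,1)$ has rank $8$. A basis consists of $P_1(1)P_2(1)P_3(1)$, $P_1P_2P_3(1)$, the three elements $P_i(1)\,P_jP_k(1)$ and the three elements $P_i(P_j(1)P_k(1))$, where $\{i,j,k\}=\{1,2,3\}$. On the other hand, there are $9$ diagrams of size $(1,1,1)$.

\end{document}
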